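\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Ess}{Ess}
\DeclareMathOperator{\Dom}{Dom}
\newcommand{\CC}{\mathbb{C}}

\begin{document}
\pagestyle{plain}

\title{Diagonal Gr\"obner bases for matrix Schubert varieties by coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hamaker, Pechenik, and Weigandt (2022) introduced the CDG generators of a Schubert determinantal ideal and conjectured that they form a diagonal Gr\"obner basis exactly when the permutation avoids eight patterns. Klein (2023) proved the conjecture using liaison, geometric vertex decomposition, several earlier Gr\"obner basis theorems, and computations for the eight patterns. We give a short elementary proof. Writing a matrix as a sum of matrices of rank one reduces one direction to a coloring problem on the Rothe diagram, and the other direction is a dimension count. The only fact about matrix Schubert varieties that we quote is their dimension.
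\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fulton \cite{Ful92} attached to each permutation $w\in S_n$ a matrix Schubert variety, whose ideal $I_w$ is generated by minors of a generic matrix. Knutson and Miller \cite{KM05} proved that these minors are a Gr\"obner basis under every anti-diagonal term order. Under diagonal term orders, Knutson, Miller, and Yong \cite{KMY09} showed that they are a Gr\"obner basis only for the vexillary permutations, those avoiding $2143$.

Hamaker, Pechenik, and Weigandt \cite{HPW} enlarged the vexillary class by first setting to zero the variables that lie in $I_w$ and then taking minors. They called the resulting polynomials, together with those variables, the \emph{CDG generators}, after Conca, De Negri, and Gorla \cite{CDG15}. Their Conjecture 7.1 is now the following theorem of Klein.

\begin{theorem}[\cite{Kle23}]\label{thm:main}
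For $w\in S_n$, the following are equivalent.
\begin{enumerate}
\item The permutation $w$ avoids the eight patterns
\[
13254,\ 21543,\ 214635,\ 215364,\ 215634,\ 241635,\ 315264,\ 4261735.
\]
\item The CDG generators are a Gr\"obner basis of $I_w$ under every diagonal term order.
\item The CDG generators are a Gr\"obner basis of $I_w$ under some diagonal term order.
\end{enumerate}
\end{theorem}

We give a new proof of Theorem \ref{thm:main}. Since diagonal term orders exist, (2) implies (3). The other two implications are Corollaries \ref{cor:if} and \ref{cor:onlyif}.

Klein's proof that (1) implies (2) applies a criterion from liaison theory \cite{KR}. Its hypotheses are verified by analyzing $s$-polynomials and auxiliary determinants, with the help of Gr\"obner basis theorems for vexillary ideals \cite{KMY09}, mixed ladders \cite{Gor07}, and sparse maximal minors \cite{Boo12,CDG15}. Her proof that (3) implies (1) follows the division algorithm through a pattern containment and ends with computations for the eight patterns. We know of no other proof of the full theorem. For related work, see \cite{KW} on diagonal degenerations for arbitrary $w$ and \cite{HL} on universal Gr\"obner bases for a smaller class of permutations.

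Our proof uses none of these results and no $s$-polynomials. Call a set of matrix positions \emph{admissible} if it does not contain the support of the leading term of a CDG generator. If $w$ avoids the patterns, we show that every admissible set can be colored by the dots of the permutation matrix in a suitable way, and a single substitution shows that no leading term of $I_w$ has colorable support. If $w$ contains a pattern, we find an admissible set whose size exceeds the dimension of the matrix Schubert variety. Both arguments are inductions that remove one corner of a Young diagram at a time.

Several ingredients come from earlier work. The substitution (Lemma \ref{lem:join}) is a case of the bound of Simis and Ulrich \cite{SU00} on the initial ideal of a join. Sturmfels and Sullivant \cite[Section 4]{SS06} combined that bound with Dilworth's theorem to treat the minors of a generic matrix, and our strategy is modeled on theirs. The dimension count extends the poisoning argument of \cite[Section 6]{KMY09}. The droop at a corner is the transition of Lascoux and Sch\"utzenberger \cite{LS85}, in the diagrammatic form of \cite{KY04,LLS}; it also drives the inductions in \cite{HPW,KW}. Our two obstructions are essentially Klein's Types 3 and 1, and her Type 2 turns out not to be needed. What is new is the coloring theorem (Theorem \ref{thm:color}) and the construction of large admissible sets (Theorem \ref{thm:large}).

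\bigskip

\textbf{The structure of this paper:} Section \ref{sect:prelim} fixes notation and describes the leading terms of the CDG generators. Section \ref{sect:if} translates the patterns into obstructions and proves that (1) implies (2). Section \ref{sect:onlyif} proves that (3) implies (1). Section \ref{sect:height} records a numerical property that the eight patterns share.

\section{Preliminaries}\label{sect:prelim}

\subsection{Boards}

A \emph{box} is a pair of positive integers, read in matrix coordinates. We write $s\le t$ if $s$ is weakly northwest of $t$, and $s\ll t$ if $s$ is strictly north and strictly west of $t$. The coordinatewise minimum and maximum are $s\wedge t$ and $s\vee t$. A \emph{Young diagram} is a finite set of boxes that is closed downward under $\le$, and its maximal boxes are its \emph{corners}. We write $[n]=\{1,\dots,n\}$.

Fix a Young diagram $\lambda$. It will be the set of positions of the zeros in our matrix, and it never changes during an induction.

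\begin{definition}
A \emph{board} is a Young diagram $\mu$ together with a set $W\subseteq\mu\setminus\lambda$ of \emph{dots}, no two in the same row or column. The \emph{hook} of a dot consists of the dot and the boxes of $\mu$ due east or due south of it. The \emph{diagram} $D$ is the set of boxes of $\mu$ on no hook. A box of $D$ is \emph{essential} if neither its eastern nor its southern neighbor is in $D$. For $t\in\mu$, put
\[
W_t=\{P\in W\mid P\le t\},\qquad r(t)=|W_t|.
\]
\end{definition}

If $t\in D$, then every dot of $W_t$ is $\ll t$. Arguments ``by symmetry'' refer to transposing $\lambda$, $\mu$, and $W$ together.

An \emph{inversion} is a pair of dots $(A,B)$ with $A$ northeast of $B$. In that case $A\wedge B\in D$. The inversion \emph{encloses} a box $c$ if $A\wedge B\le c\ll A\vee B$. In particular, it encloses $A\wedge B$.

\begin{lemma}\label{lem:enclose}
The following hold on any board.
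\begin{enumerate}
\item[(a)] If $(A,B)$ encloses $c\in D$, there is an essential box $c^*$ with $c\le c^*\ll A\vee B$.
\item[(b)] If $c=(a,b)$ is essential and $c\ll d$ for some $d\in D$, then $c$ is enclosed by an inversion $(A,B)$ with $A\vee B=(a+1,b+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), step east or south from $c$ within $D$ for as long as possible. The hooks of $A$ and $B$ keep the walk out of the column of $A$ and the row of $B$. For (b), take the dots whose hooks contain $(a,b+1)$ and $(a+1,b)$. Since $c\in D$, they lie in column $b+1$ and row $a+1$, respectively.
\end{proof}

\subsection{Matrix Schubert varieties and CDG generators}

The \emph{board of $w\in S_n$} has $\mu=[n]\times[n]$ and $W=\{(k,w_k)\mid k\in[n]\}$. For this board we always take $\lambda$ to be the \emph{dominant part} $\Dom(w)=\{t\in\mu\mid r(t)=0\}$. Its diagram is the Rothe diagram $D_w$, and we denote its set of essential boxes by $\Ess(w)$. Every box of $D_w$ is $G\wedge H$ for a unique inversion $(G,H)$, consisting of the dots in its row and in its column. We say that $w$ \emph{contains} $v\in S_k$ if some $k$ of its dots are in the same relative position as the dots of $v$. Otherwise $w$ \emph{avoids} $v$.

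Let $Z=(z_s)$ be an $n\times n$ matrix of indeterminates. The ideal $I_w\subseteq\CC[Z]$ is generated by the $(r(t)+1)$-minors of $Z$ weakly northwest of $t$, for all $t\in[n]\times[n]$. We will use, in Corollary \ref{cor:onlyif} and in Section \ref{sect:height}, Fulton's formula \cite[Proposition 3.3]{Ful92}
\begin{equation}\label{eq:dim}
\dim\CC[Z]/I_w=n^2-|D_w|.
\end{equation}

Let $Z'$ be the matrix $Z$ with its entries in $\lambda$ replaced by $0$. The \emph{CDG generators} are the variables $z_s$ with $s\in\lambda$ and the nonzero $(r(t)+1)$-minors of $Z'$ weakly northwest of $t$, for $t\in\Ess(w)\setminus\lambda$. They all lie in $I_w$.

\subsection{Leading terms}

A term order $\prec$ on $\CC[Z]$ is \emph{diagonal} if the leading term of each minor of $Z$ is the product of its diagonal entries. A subset of $I_w$ is a \emph{Gr\"obner basis} if the leading term of every nonzero $f\in I_w$ is divisible by the leading term of one of its members. The \emph{support} of a monomial is the set of boxes $s$ for which $z_s$ divides it.

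\begin{definition}
A \emph{$\lambda$-diagonal} is a set of boxes outside $\lambda$ in which any two distinct boxes $s,s'$ satisfy
\[
s\ll s',\qquad s'\ll s,\qquad\text{or}\qquad s\wedge s'\in\lambda.
\]
Let $\rho_S(t)$ be the largest size of a $\lambda$-diagonal contained in $\{s\in S\mid s\le t\}$. A set $S\subseteq\mu\setminus\lambda$ is \emph{admissible} for a board if $\rho_S(t)\le r(t)$ for all $t\in\mu$.
\end{definition}

We set $W_t=\emptyset$ and $r(t)=\rho_S(t)=0$ when a coordinate of $t$ is $0$. A $\lambda$-diagonal meets each row, each column, and each hook at most once. Suppose that $t$ is on the hook of a dot $X$. Let $t^-$ be the northern neighbor of $t$ if $X$ is in the row of $t$, and the western neighbor otherwise. Then
\begin{equation}\label{eq:slide}
W_{t^-}=W_t\setminus\{X\}\qquad\text{and}\qquad\rho_S(t^-)\ge\rho_S(t)-1.
\end{equation}

\begin{lemma}\label{lem:LT}
Under any diagonal term order, a monomial is divisible by the leading term of a CDG generator if and only if its support is not admissible for the board of $w$.
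\end{lemma}

\begin{proof}
Suppose that a term of a minor of $Z'$ involves $z_sz_{s'}$, where $s$ is northeast of $s'$ and $s\wedge s'\notin\lambda$. Replacing this factor by $z_{s\wedge s'}z_{s\vee s'}$ gives a larger term. Hence the leading term is supported on a $\lambda$-diagonal. Moreover, a $\lambda$-diagonal is determined by the rows and columns that it occupies: in the top row it must use the westernmost of those columns that gives a box outside $\lambda$, and so on downward. Thus the $\lambda$-diagonals are exactly the supports of the leading terms of the nonzero minors of $Z'$.

It remains to show that if $\rho_S(t)>r(t)$ for some $t$, then this happens for some $t\in\Ess(w)\setminus\lambda$. A minimal such $t$ lies in $D_w$ by \eqref{eq:slide}. Stepping east or south within $D_w$ preserves $r$ and does not decrease $\rho_S$, so we may take $t$ to be essential. Finally, $t\notin\lambda$ because $\rho_S(t)>0$.
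\end{proof}

\begin{example}
For $w=2143$ we have $\lambda=\{(1,1)\}$. The CDG generators are $z_{1,1}$ and the northwest $3$-minor of $Z'$, whose leading term is supported on the $\lambda$-diagonal $\{(1,2),(2,1),(3,3)\}$.
\end{example}

\section{Boards of pattern-avoiding permutations}\label{sect:if}

\subsection{Two obstructions}

For an essential box $c$, let $Q(c)=\{d\in D\mid c\ll d\}$.

\begin{definition}
A board has an \emph{obstruction} at the essential box $c$ of
\begin{itemize}
\item \emph{Type A} if $c\notin\lambda$ and $Q(c)\ne\emptyset$,
\item \emph{Type B} if $Q(c)$ contains two boxes that share neither a row nor a column.
\end{itemize}
A board with an obstruction of either type is \emph{obstructed}.
\end{definition}

There is no obstruction of Type B at $c$ exactly when $Q(c)$ lies in a single row or a single column. One direction of the next statement is also proved in \cite[Section 3.1]{Kle23}.

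\begin{proposition}\label{prop:patterns}
The board of $w$ is obstructed if and only if $w$ contains one of the eight patterns of Theorem \ref{thm:main}.
\end{proposition}

\begin{proof}
\emph{Type B.} By Lemma \ref{lem:enclose}, there is an obstruction of Type B if and only if there are an inversion $(A,B)$ and two boxes of $D_w$, sharing neither a row nor a column, that are southeast of both $A$ and $B$. Such boxes correspond to inversions $(G,H)$ and $(G',H')$ southeast of both $A$ and $B$ with $G\ne G'$ and $H\ne H'$. If these inversions share a dot, they form $321$. If they do not, their four dots contain $321$ or form one of $2413$, $3142$, $3412$, $2143$. Conversely, each of these five patterns has two such inversions. So there is an obstruction of Type B if and only if $w$ contains one of
\[
21543,\quad 214635,\quad 215364,\quad 215634,\quad 214365.
\]
The first four are on our list, and the last contains $13254$.

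\emph{Type A.} Suppose that $c=(a,b)\notin\lambda$ is essential and that $d=(i,j)\in Q(c)$. We may assume that $w$ avoids $21543$. Choose a dot $O\ll c$, and write $c=E\wedge F$ and $d=G\wedge H$ for inversions $(E,F)$ and $(G,H)$. Let
\begin{equation}\label{eq:AB}
\begin{aligned}
A&=\text{the southernmost dot in }\{1,\dots,a\}\times\{b+1,\dots,j-1\},\\
B&=\text{the easternmost dot in }\{a+1,\dots,i-1\}\times\{1,\dots,b\}.
\end{aligned}
\end{equation}
These exist by Lemma \ref{lem:enclose}(b). If $A$ is north of $O$, then the choice of $A$ forces $E$ to be east of column $j$. In that case $E$ is west of $G$, since otherwise $A,O,E,G,H$ would form $21543$. By symmetry, if $B$ is west of $O$, then $F$ is south of row $i$ and north of $H$. This determines the pattern in each of four cases:
\[
\begin{array}{c|c|l|l}
A & B & \text{dots from north to south} & \text{pattern}\\ \hline
\text{south of }O & \text{east of }O & O,A,B,G,H & 13254\\
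\text{north of }O & \text{east of }O & A,O,E,B,G,H & 315264\\
\text{south of }O & \text{west of }O & O,A,B,G,F,H & 241635\\
\text{north of }O & \text{west of }O & A,O,E,B,G,F,H & 4261735
\end{array}
\]

Conversely, given an occurrence of one of these four patterns, name its dots as in the table, putting $E=A$ if $E$ is absent and $F=B$ if $F$ is absent. The box $E\wedge F$ lies in $D_w$, is southeast of $O$, and is enclosed by $(A,B)$. Also $A\vee B\le G\wedge H\in D_w$. Lemma \ref{lem:enclose}(a) now gives an obstruction of Type A.
\end{proof}

\subsection{Moves at a corner}

Let $e=(i,j)$ be a corner of $\mu$. We define two kinds of \emph{move} at $e$, each producing a board on $\mu'=\mu\setminus\{e\}$. Primes refer to the new board.

The \emph{deletion} of $e$ has $W'=W\setminus\{e\}$. Then $D'=D\setminus\{e\}$, and $r'=r$ on $\mu'$.

Now suppose that $e\in D$, so that row $i$ and column $j$ contain no dots, and let $P=(p,q)$ be a maximal element of $W_e$. The \emph{droop} of $P$ at $e$ replaces $P$ by the two dots $(p,j)$ and $(i,q)$. For $t\in\mu'$,
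\begin{equation}\label{eq:droop}
r'(t)=\begin{cases} r(t)-1 & \text{if } P\le t\ll e,\\ r(t) & \text{otherwise.}\end{cases}
\end{equation}
The diagram changes only in the rectangle $K=\{t\mid P\le t\le e\}$, whose only old dot is $P$. Let $U$ be the set of rows strictly between $p$ and $i$ with no dot west of $K$. Let $V$ be the set of columns strictly between $q$ and $j$ with no dot north of $K$. Then
\[
D\cap K=(U\cup\{i\})\times(V\cup\{j\}),\qquad D'\cap K=(U\cup\{p\})\times(V\cup\{q\}).
\]
In other words, within $K$ the diagram boxes of row $i$ move to row $p$, and those of column $j$ move to column $q$. In particular, $|D'|=|D|$ and $P\in D'$.

\begin{example}
Here is the droop of $(1,2)$ at $(4,4)$, with the diagram drawn as squares.
\[
\begin{matrix}
\square&\bullet&\cdot&\cdot\\
\square&\cdot&\square&\square\\
\bullet&\cdot&\cdot&\cdot\\
\cdot&\cdot&\square&\square
\end{matrix}
\qquad\longrightarrow\qquad
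\begin{matrix}
\square&\square&\square&\bullet\\
\square&\square&\square&\cdot\\
\bullet&\cdot&\cdot&\cdot\\
\cdot&\bullet&\cdot&
\end{matrix}
\]
\end{example}

\begin{lemma}\label{lem:closed}
A move takes an unobstructed board to an unobstructed board.
\end{lemma}

\begin{proof}
An obstruction that is present after a deletion was present before it. So consider a droop, and let $c$ be essential in the new board, with $d\in Q'(c)$.

We first show that $c\notin K$. Otherwise $P\le c\ll e$. Lemma \ref{lem:enclose}(b) gives two dots of $W'$ enclosing $c$, both weakly northwest of $d$ and of $e$. They cannot be the two new dots, because $e\not\le d$. So one of them is an old dot $X$. We have $X\not\le P$ since $X\not\le c$, and $P\not\le X$ by the maximality of $P$. Hence $X$ and $P$ form an inversion of the old board, which therefore has an essential box $c^*\ll X\vee P\le d\wedge e$. Since $d\in D'$ and $P\ll d$, the box $d$ lies in $D$ and in neither row $i$ nor column $j$. Thus $d$ and $e$ give an obstruction of Type B at $c^*$, a contradiction.

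So $c\notin K$, and $c\in D$. If the eastern or southern neighbor of $c$ were in $D\setminus D'$, it would be $\gg P$ and $\le e$, which would put $c$ in $K$. Hence $c$ is essential in the old board. Diagram boxes move only north and west, so each box of $Q'(c)$ comes from a box of $Q(c)$. It follows that $c\in\lambda$, and it remains to exclude Type B.

If $e\notin Q(c)$, then $Q'(c)=Q(c)$. If $e\in Q(c)$, we may assume by symmetry that $Q(c)$ lies in row $i$. Then each box of $Q'(c)$ either lies in row $p$ or is a box $(i,k)\in D$ with $k<q$. If both kinds occurred, then $(p,k)$ would lie in $Q(c)$ but not in row $i$. So $Q'(c)$ lies in a single row.
\end{proof}

\subsection{Pattern avoidance gives a Gr\"obner basis}

\begin{definition}
A \emph{coloring} of $S\subseteq\mu$ assigns to each $s\in S$ a dot $P\le s$, its \emph{color}, in such a way that $s$ and $s'$ have different colors whenever $s\ll s'$.
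\end{definition}

The next lemma holds for every permutation, and it is all the algebra that this direction requires.

\begin{lemma}\label{lem:join}
Under a diagonal term order, the support of the leading term of a nonzero $f\in I_w$ has no coloring on the board of $w$.
\end{lemma}

\begin{proof}
Take new variables $x_{P,i}$ and $y_{P,j}$, and define a $\CC$-algebra map by
\[
\varphi(z_{i,j})=\sum_{P\in W_{(i,j)}}x_{P,i}\,y_{P,j}.
\]
The submatrix of $\varphi(Z)$ weakly northwest of $t$ is a sum of $r(t)$ matrices of rank one, so $\varphi(I_w)=0$.

Suppose that the support of the leading monomial $m$ of $f$ has a coloring, and factor $m=\prod_P m_P$ by color. Among the monomials with the same multisets of rows and columns as $m_P$, only one has no factor $z_sz_{s'}$ with $s\ll s'$, namely $m_P$ itself. Exchanging the columns of $s$ and $s'$ in such a factor decreases a monomial. Hence $m_P$ is the smallest monomial with these multisets.

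Let $M$ be obtained from $m$ by replacing each factor $z_{i,j}$ of each $m_P$ by $x_{P,i}y_{P,j}$. Then $M$ has a positive coefficient in $\varphi(m)$. If $M$ occurs in $\varphi(m')$ for a monomial $m'$, then $m'=\prod_P m'_P$, where $m'_P$ has the same multisets of rows and columns as $m_P$. So $m'\succeq m$. Therefore no other term of $f$ contributes to the coefficient of $M$, and $\varphi(f)\ne0$. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:color}
On an unobstructed board, every admissible set has a coloring.
\end{theorem}

\begin{proof}
We use induction on $|\mu|$, the empty board being trivial. Let $S$ be admissible, and let $e=(i,j)$ be a corner. By Lemma \ref{lem:closed}, the inductive hypothesis applies after any move.

If $e\notin S\cap D$, delete $e$ and color $S\setminus\{e\}$ by induction. If $e\in S$, color it with a dot whose hook contains $e$. That dot is not available to any box $s\ll e$, so the result is a coloring.

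Now let $e\in S\cap D$. Call a box $t$ \emph{tight} if $t\ll e$ and $\rho_S(t)=r(t)$.

\smallskip
\noindent\emph{Claim: some dot of $W_e$ lies in $W_t$ for no tight box $t$.}
\smallskip

Suppose not. Among the sets $T$ of tight boxes with $\bigcup_{t\in T}W_t=W_e$, choose one for which the sum of all coordinates is least. Let $t,t'\in T$ be distinct, and put $c=t\wedge t'$. By minimality there are dots $A\in W_t\setminus W_{t'}$ and $B\in W_{t'}\setminus W_t$. So we may assume that $t$ is strictly northeast of $t'$, and then $(A,B)$ encloses $c$.

Suppose that $c$ is on the hook of a dot $X$. By symmetry, let $X$ be in the row of $c$, which is the row of $t$. By \eqref{eq:slide}, the northern neighbor $t^-$ of $t$ is tight and $W_{t^-}=W_t\setminus\{X\}$. As $X\in W_{t'}$, we could replace $t$ by $t^-$, contrary to minimality. So $c\in D$. Lemma \ref{lem:enclose}(a) gives an essential box $c^*$ with $c\le c^*\ll e$. There is no obstruction of Type A, so $c^*\in\lambda$, and hence $t\wedge t'\in\lambda$.

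For each $t\in T$, choose a $\lambda$-diagonal in $S$ of size $r(t)$ weakly northwest of $t$. If $s$ and $s'$ belong to different ones, then $s\wedge s'\in\lambda$ by the preceding paragraph. So these sets are disjoint, and together with $e$ they form a $\lambda$-diagonal in $S$ of size $1+\sum_{t\in T}r(t)>r(e)$. This contradicts admissibility and proves the claim.

\smallskip
Choose a maximal dot $P=(p,q)$ of $W_e$ weakly southeast of a dot as in the claim. No box $t$ with $P\le t\ll e$ is tight. By \eqref{eq:droop}, the set $S\setminus\{e\}$ is admissible after the droop of $P$ at $e$, and so it has a coloring on the new board. Give the color $P$ to $e$ and to all boxes of color $(p,j)$ or $(i,q)$. Since $e$ is a corner, the boxes of color $(p,j)$ are strictly north and weakly east of $e$, and those of color $(i,q)$ are weakly south and strictly west of $e$. Thus no two boxes of color $P$ are related by $\ll$, and we have colored $S$.
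\end{proof}

\begin{corollary}\label{cor:if}
If $w$ avoids the eight patterns, then the CDG generators are a Gr\"obner basis of $I_w$ under every diagonal term order.
\end{corollary}

\begin{proof}
The board of $w$ is unobstructed by Proposition \ref{prop:patterns}. For nonzero $f\in I_w$, the support of the leading term of $f$ has no coloring by Lemma \ref{lem:join}, so it is not admissible by Theorem \ref{thm:color}. Now apply Lemma \ref{lem:LT}.
\end{proof}

\section{Permutations containing one of the patterns}\label{sect:onlyif}

Define the \emph{excess} of a set $S\subseteq\mu$ to be $|S|+|D|-|\mu|$. The union of the hooks of a board has excess $0$, and it is admissible because a $\lambda$-diagonal meets each hook at most once. We will show that an obstructed board has an admissible set of positive excess. The first step is to see that admissible sets can be carried backward along moves.

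\begin{lemma}\label{lem:corner}
Let $e=(i,j)$ be a corner, and suppose that $S\subseteq\mu\setminus(\lambda\cup\{e\})$ satisfies $\rho_S\le r$ on $\mu\setminus\{e\}$. Then $S$ is admissible. If also $\rho_S(i-1,j-1)<r(e)$, then $S\cup\{e\}$ is admissible.
\end{lemma}

\begin{proof}
Let $C\subseteq S$ be a $\lambda$-diagonal weakly northwest of $e$. If $C$ misses column $j$, then $|C|\le r(i,j-1)\le r(e)$. Otherwise $C$ contains a box $(a,j)$ with $a<i$. Let $b<j$ be the length of row $a$ of $\lambda$. Any $s\in C$ south of row $a$ has $s\wedge(a,j)\in\lambda$, so $s\le(i,b)$. Hence $|C|\le r(a,j)+r(i,b)$. This is at most $r(e)$, since no dot is weakly northwest of $(a,b)$.

For the second statement, $r(e)>0$ gives $e\notin\lambda$. If a $\lambda$-diagonal weakly northwest of $e$ contains $e$, then its other boxes are $\ll e$, and there are fewer than $r(e)$ of them.
\end{proof}

\begin{lemma}\label{lem:lift}
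If $S'$ is admissible for the board obtained by a move at $e$, then one of $S'$ and $S'\cup\{e\}$ is admissible for the original board and has the same excess there.
\end{lemma}

\begin{proof}
We have $r'\le r$, so Lemma \ref{lem:corner} applies. If the move is the deletion of a box of $D$, take $S'$. For any other move at $e=(i,j)$, we have $|D'|=|D|$ and $r'(i-1,j-1)<r(e)$, so we may take $S'\cup\{e\}$.
\end{proof}

\begin{lemma}\label{lem:typeA}
A board with an obstruction of Type A has an admissible set of positive excess.
\end{lemma}

\begin{proof}
Let the obstruction be at $c=(a,b)$, and let $d=(i,j)$ be minimal in $Q(c)$. After deleting corners, we may assume by Lemma \ref{lem:lift} that $\mu=[i]\times[j]$. All $r(d)$ dots then lie in $N=[i-1]\times[j-1]$. By the minimality of $d$, there is a dot in each row strictly between $a$ and $i$ and in each column strictly between $b$ and $j$. Choose $A$ and $B$ as in \eqref{eq:AB}.

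Delete $d$, then the boxes of column $j$ south of row $a$ and the boxes of row $i$ east of column $b$. If $A$ is not in row $a$, then that row has no dot, so the corner $(a,j)$ is in the diagram and $A$ is maximal in $W_{(a,j)}$. In this case, droop $A$ at $(a,j)$. Within $N$, the effect is to slide $A$ south to row $a$. In the same way, if $B$ is not in column $b$, droop it at $(i,b)$, which slides it east to column $b$. We keep the names $A$ and $B$ for the resulting dots of $N$.

Let $S'$ be the union of the hooks of the final board. We claim that $\rho_{S'}(i-1,j-1)<r(d)$. There are still $r(d)$ dots in $N$. So a $\lambda$-diagonal of size $r(d)$ in $S'\cap N$ would consist of distinct boxes $s_X$, one on the hook of each dot $X\in N$. The dots in rows $a+1,\dots,i-1$ contribute boxes that occupy all of those rows. Hence $s_A$ is in row $a$, east of $c$. By symmetry, $s_B$ is in column $b$, south of $c$. Then $s_A$ is northeast of $s_B$ and $s_A\wedge s_B=c\notin\lambda$, a contradiction.

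Use Lemma \ref{lem:lift} to undo every move except the deletion of $d$. This gives an admissible set $S$ of excess $0$ on $\mu\setminus\{d\}$ with $S\cap N=S'\cap N$. By the claim and Lemma \ref{lem:corner}, $S\cup\{d\}$ is admissible on $\mu$. Its excess is $1$, because $d\in D$.
\end{proof}

\begin{theorem}\label{thm:large}
Every obstructed board has an admissible set of positive excess.
\end{theorem}

\begin{proof}
Take a counterexample with $|\mu|$ least. By Lemmas \ref{lem:typeA} and \ref{lem:lift}, it has no obstruction of Type A, and no move leads to an obstructed board. So there are an essential box $c=(a,b)$ and boxes $d=(i,j)$ and $d'=(i',j')$ in $Q(c)$ with $i'<i$ and $j'\ne j$. Deleting a corner other than $d$ or $d'$ would preserve this obstruction. Hence the corner in the last row of $\mu$ is $d$. Let $(A,B)$ enclose $c$ as in Lemma \ref{lem:enclose}(b). Note that $c$ remains essential after the droop of any dot $P\gg c$.

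Case 1: $j'>j$. Let $P=(p,q)$ be the easternmost dot of $W_d$. Since $A\in W_d$, we have $q>b$. Droop $P$ at $d$. The new diagram contains $P$ and $d'$, which share neither a row nor a column. If $p>a$, they give an obstruction of Type B at $c$. If $p\le a$, then the dots $(p,j)$ and $B$ enclose $P\notin\lambda$, and $(p,j)\vee B=(a+1,j)\le d'$. Lemma \ref{lem:enclose}(a) then gives an obstruction of Type A in the new board. Both outcomes are contradictions.

Case 2: $j'<j$. The boxes $(i',j)$ and $(i,j')$ are not both in $D$, since otherwise deleting $d$ would leave an obstruction of Type B. By symmetry, assume that $(i',j)\notin D$. Then $W_d$ contains a dot $E$ due east of $d'$. If also $(i,j')\notin D$, then $W_d$ contains a dot $F$ due south of $d'$, and $(E,F)$ encloses $d'$. As $A\le d'$, we have $d'\notin\lambda$, and Lemma \ref{lem:enclose}(a) gives an obstruction of Type A. So $(i,j')\in D$. Droop at $d$ a maximal dot $P\ge E$ of $W_d$. Then $P$ and $(i,j')$ give an obstruction of Type B at $c$ in the new board, again a contradiction.
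\end{proof}

\begin{corollary}\label{cor:onlyif}
If the CDG generators are a Gr\"obner basis of $I_w$ under some diagonal term order, then $w$ avoids the eight patterns.
\end{corollary}

\begin{proof}
Let $S$ be admissible for the board of $w$. By Lemma \ref{lem:LT} and the hypothesis, no nonzero element of $I_w$ has its leading term supported in $S$. So $\CC[z_s\mid s\in S]$ embeds in $\CC[Z]/I_w$, and \eqref{eq:dim} gives $|S|\le n^2-|D_w|$. Thus no admissible set has positive excess. By Theorem \ref{thm:large} the board is unobstructed, and Proposition \ref{prop:patterns} completes the proof.
\end{proof}

\section{A common feature of the eight patterns}\label{sect:height}

Let $J_w$ be the ideal generated by the leading terms of the CDG generators. By Lemma \ref{lem:LT}, it is the same for all diagonal term orders. The proof above shows that its height alone decides whether the CDG generators are a Gr\"obner basis.

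\begin{corollary}
The height of $J_w$ equals $|D_w|$ if $w$ avoids the eight patterns, and is less than $|D_w|$ otherwise.
\end{corollary}

\begin{proof}
In the first case, $J_w$ is an initial ideal of $I_w$, so \eqref{eq:dim} applies. In the second, Theorem \ref{thm:large} gives an admissible set $S$ whose complement has fewer than $|D_w|$ boxes, and $J_w\subseteq(z_s\mid s\notin S)$.
\end{proof}

\begin{example}
For $w=21543$ we have $|D_w|=4$. The CDG generators are $z_{1,1}$ and the maximal minors of the northwest $3\times4$ and $4\times3$ submatrices of $Z'$. The leading term of each of these minors is divisible by $z_{1,2}$ or $z_{2,1}$. Hence $J_w\subseteq(z_{1,1},z_{1,2},z_{2,1})$, and $J_w$ has height at most $3$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Boo12} A.~Boocher, \emph{Free resolutions and sparse determinantal ideals}, Math. Res. Lett. \textbf{19} (2012), 805--821.

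\bibitem{CDG15} A.~Conca, E.~De Negri, and E.~Gorla, \emph{Universal Gr\"obner bases for maximal minors}, Int. Math. Res. Not. IMRN (2015), 3245--3262.

\bibitem{Ful92} W.~Fulton, \emph{Flags, Schubert polynomials, degeneracy loci, and determinantal formulas}, Duke Math. J. \textbf{65} (1992), 381--420.

\bibitem{Gor07} E.~Gorla, \emph{Mixed ladder determinantal varieties from two-sided ladders}, J. Pure Appl. Algebra \textbf{211} (2007), 433--444.

\bibitem{HPW} Z.~Hamaker, O.~Pechenik, and A.~Weigandt, \emph{Gr\"obner geometry of Schubert polynomials through ice}, Adv. Math. \textbf{398} (2022), 108228.

\bibitem{HL} D.~Huang and M.~Larson, \emph{Fine multidegrees, universal Gr\"obner bases, and matrix Schubert varieties}, arXiv:2410.02135.

\bibitem{Kle23} P.~Klein, \emph{Diagonal degenerations of matrix Schubert varieties}, Algebr. Comb. \textbf{6} (2023), 1073--1094.

\bibitem{KR} P.~Klein and J.~Rajchgot, \emph{Geometric vertex decomposition and liaison}, Forum Math. Sigma \textbf{9} (2021), e70.

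\bibitem{KW} P.~Klein and A.~Weigandt, \emph{Bumpless pipe dreams encode Gr\"obner geometry of Schubert polynomials}, arXiv:2108.08370.

\bibitem{KM05} A.~Knutson and E.~Miller, \emph{Gr\"obner geometry of Schubert polynomials}, Ann. of Math. (2) \textbf{161} (2005), 1245--1318.

\bibitem{KMY09} A.~Knutson, E.~Miller, and A.~Yong, \emph{Gr\"obner geometry of vertex decompositions and of flagged tableaux}, J. Reine Angew. Math. \textbf{630} (2009), 1--31.

\bibitem{KY04} A.~Knutson and A.~Yong, \emph{A formula for $K$-theory truncation Schubert calculus}, Int. Math. Res. Not. (2004), 3741--3756.

\bibitem{LLS} T.~Lam, S.~J.~Lee, and M.~Shimozono, \emph{Back stable Schubert calculus}, Compos. Math. \textbf{157} (2021), 883--962.

\bibitem{LS85} A.~Lascoux and M.-P.~Sch\"utzenberger, \emph{Schubert polynomials and the Littlewood--Richardson rule}, Lett. Math. Phys. \textbf{10} (1985), 111--124.

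\bibitem{SU00} A.~Simis and B.~Ulrich, \emph{On the ideal of an embedded join}, J. Algebra \textbf{226} (2000), 1--14.

\bibitem{SS06} B.~Sturmfels and S.~Sullivant, \emph{Combinatorial secant varieties}, Pure Appl. Math. Q. \textbf{2} (2006), 867--891.

\end{thebibliography}

\end{document}
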